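\documentclass[]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}

\title[A short proof for an $ S $-unit variant of Diophantine triples]{A short finiteness proof for an $ S $-unit variant of Diophantine triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Fuchs and Heintze proved, under two assumptions on $ f \in \ZZ[X] $, that only finitely many triples of integers $ 0 < a < b < c $ have all three pairwise products among the values of $ f $ at positive integral $ S $-units. We give a short proof whose only external input is Evertse's theorem on sums of $ S $-units over the rational integers. It needs no gcd estimate and no theorem on integral points on curves, and it applies to every $ f $ that is not a monomial.
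\end{abstract}

\maketitle

\section{Introduction}

A Diophantine tuple is a set of positive integers whose pairwise products are all one less than a square. Many variants of this classical notion arise when the squares are exchanged for another sparse set. The variant studied here is built from $ S $-units.

Throughout, $ S $ is a finite set of primes and $ \Oc_S^* \subset \QQ^* $ is the group of $ S $-units. Thus $ \Oc_S^* \cap \NN $ consists of the positive integers with no prime factor outside $ S $. Given $ f \in \ZZ[X] $, we consider the system
\begin{equation}
	\label{eq:system}
	ab = f(u), \qquad ac = f(v), \qquad bc = f(w)
\end{equation}
in integers $ 0 < a < b < c $ and $ u,v,w \in \Oc_S^* \cap \NN $.

For $ f(X) = X-1 $, the finiteness of the set of solutions was conjectured by Gy\H{o}ry, S\'ark\"ozy and Stewart \cite{gyory-sarkozy-stewart-1996}. It was established with the Schmidt subspace theorem by Corvaja and Zannier \cite{corvaja-zannier-2003}, who needed only the two equations containing $ c $, and by Hern\'andez and Luca \cite{hernandez-luca-2003}.

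Fuchs and Heintze \cite[Theorem 1]{fuchs-heintze-2019} proved finiteness for every non-constant $ f $ that satisfies $ f(0) \neq 0 $ and has a zero of odd multiplicity. Theirs is the only proof of this result known to us. It applies the gcd estimate of Corvaja and Zannier \cite[Proposition 4]{corvaja-zannier-2005} twice, which in turn rests on the subspace theorem over number fields and on Lang's theorem about $ S $-unit points on curves. After a growth analysis in three cases, $ u,v,w $ are parametrized by a single variable. LeVeque's theorem \cite{leveque-1964} is then applied to the hyperelliptic equation $ (abc)^2 = f(u)f(v)f(w) $, and roots of odd multiplicity are counted in four further cases.

The purpose of this note is to give a simpler proof. We start from the fact that $ f(w) $ divides $ f(u)f(v) $, and we quote just one result, the classical theorem of Evertse \cite{evertse-1984} on sums of $ S $-units, in its version over $ \ZZ $. The gcd estimate, the parametrization, the hyperelliptic equation and both case distinctions are not needed. Since multiplicities never enter the argument, we also obtain a more general statement.

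\section{Results and notations}

Our main result reads as follows.

\begin{mythm}
	\label{thm:main}
	Suppose that the non-constant polynomial $ f \in \ZZ[X] $ has a non-zero complex root. Then, for every finite set $ S $ of primes, only finitely many triples of integers $ 0 < a < b < c $ satisfy \eqref{eq:system} with some $ u,v,w \in \Oc_S^* \cap \NN $.
\end{mythm}

A non-constant polynomial with $ f(0) \neq 0 $ has a non-zero root, so Theorem~\ref{thm:main} contains the theorem of Fuchs and Heintze. It shows that their assumption on multiplicities is superfluous.

The only non-constant polynomials left out are the monomials $ \lambda X^n $. For these, a solution of \eqref{eq:system} gives another one on multiplying $ a,b,c $ by $ p^n $ and $ u,v,w $ by $ p^2 $, where $ p \in S $. Hence they admit either no triple or infinitely many.

We now state the result that we use. For a non-zero integer $ x $ let
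\begin{equation*}
	x^* = \abs{x} \prod_{p \in S} \abs{x}_p
\end{equation*}
be the largest divisor of $ x $ with no prime factor in $ S $. We call a tuple $ (x_1,\ldots,x_m) $ of $ m \geq 2 $ non-zero integers a \emph{block} if $ x_1 + \cdots + x_m = 0 $ and no proper non-empty subsum vanishes. Every vanishing sum of non-zero integers splits into blocks: remove a minimal non-empty vanishing subsum and repeat.

\begin{myprop}[Corollary 1 in \cite{evertse-1984}, with exponent $ 1/2 $]
	\label{prop:evertse}
	For given $ S $ and $ m $, only finitely many blocks $ (x_1,\ldots,x_m) $ satisfy $ \gcd(x_1,\ldots,x_m) = 1 $ and
	\begin{equation*}
		x_1^* \cdots x_m^* \leq \max \set{\abs{x_1}, \ldots, \abs{x_m}}^{1/2}.
	\end{equation*}
\end{myprop}

So there is a constant $ C = C(S,m) $ with $ \max_i \abs{x_i} \leq C (x_1^* \cdots x_m^*)^2 $ for all blocks with greatest common divisor $ 1 $. Dividing a block by its greatest common divisor changes no quotient $ x_i/x_j $ and increases no $ x_i^* $. Therefore every block satisfies
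\begin{equation}
	\label{eq:block}
	\abs{x_i / x_j} \leq C \, (x_1^* \cdots x_m^*)^2 \qquad (1 \leq i,j \leq m).
\end{equation}
Only this inequality will be used. Proposition~\ref{prop:evertse} is a consequence of the subspace theorem, so our proof, like the one in \cite{fuchs-heintze-2019}, gives no computable bound for $ c $.

The proof has three steps. Assuming that there are infinitely many solutions, we first use division with remainder to write $ a^2 = f(u)f(v)/f(w) $ as a fixed Laurent polynomial in $ u,v,w $. This is a form of the idea of Corvaja and Zannier \cite{corvaja-zannier-1998, corvaja-zannier-2003} of expanding a denominator with respect to its dominant term. Related expansions of square roots appear in \cite[Remark 2]{corvaja-zannier-2003} and \cite{fuchs-hutle-luca-szalay-2016}. Secondly, we show that the resulting relation persists along a complex curve through one of the solutions. The splitting into vanishing subsums used for this is familiar from the work of Laurent \cite{laurent-1984}. Finally, we find a point of that curve at which the denominator vanishes and the numerator does not. It comes from a root of $ f $ with least positive argument and, subject to that, least modulus. This choice is taken from the last of the four cases in \cite{fuchs-heintze-2019}, and here it suffices on its own.

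Two pieces of notation remain. We write $ x \ll y $ if $ x/y $ is bounded above in terms of $ S $ and $ f $. The \emph{terms} of a polynomial in $ \ZZ[U,V,W] $ are the monomials $ \lambda U^i V^j W^k $, with their coefficients $ \lambda \neq 0 $, of which it is the sum. The value $ x $ of such a term at $ u,v,w \in \Oc_S^* \cap \NN $ is a non-zero integer, and $ x^* = \lambda^* $ does not depend on $ u,v,w $.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Put $ n = \deg f $. Suppose that there is an infinite sequence of distinct triples $ (a,b,c) $ as in the theorem, and choose $ u,v,w $ for each of them. Along the sequence $ f(w) = bc \to \infty $, so $ w \to \infty $ and $ f $ is increasing on $ [w,\infty) $ once $ w $ is large. As $ f(u) $ and $ f(v) $ are smaller than $ f(w) $, we may assume that $ 1 \leq u,v < w $. After passing to a subsequence we have
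	\begin{equation}
		\label{eq:limits}
		\frac{\log u}{\log w} \to \alpha, \qquad \frac{\log v}{\log w} \to \beta \qquad \text{with } \alpha, \beta \in [0,1].
	\end{equation}
	Moreover, \eqref{eq:system} gives
	\begin{equation*}
		a^2 f(w) = f(u) f(v) \qquad \text{and} \qquad a^2 < f(w) \ll w^n.
	\end{equation*}

	\emph{Step 1: a polynomial relation between $ u,v,w $.}
	Divide $ X^{8n} $ by $ f $ and clear denominators. This gives a positive integer $ d $ and $ q,r \in \ZZ[X] $ with
	\begin{equation*}
		d X^{8n} = q(X) f(X) + r(X), \qquad \deg r < n.
	\end{equation*}
	Since $ f $ has a non-zero root, $ r $ is not the zero polynomial, so $ r(w) \neq 0 $ for large $ w $. Setting $ X = w $ and multiplying by $ a^2 $, we obtain
	\begin{equation*}
		d a^2 w^{8n} - a^2 r(w) - q(w) f(u) f(v) = 0.
	\end{equation*}
	We read the left side as the sum of the two integers $ x_1 = d a^2 w^{8n} $ and $ x_2 = -a^2 r(w) $ and of the values at $ (u,v,w) $ of the terms of $ -q(W)f(U)f(V) $. The number of summands is fixed. We have
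	\begin{equation*}
		x_1^* \leq d a^2 \ll w^n, \qquad x_2^* \leq \abs{x_2} \ll w^{2n},
	\end{equation*}
	and $ x^* \ll 1 $ for every other summand $ x $. Split the sum into blocks. If $ x_1 $ and $ x_2 $ lie in the same block, then \eqref{eq:block} yields
	\begin{equation*}
		w^{7n} \ll \frac{d w^{8n}}{\abs{r(w)}} = \abs{\frac{x_1}{x_2}} \ll (w^n \cdot w^{2n})^2 = w^{6n},
	\end{equation*}
	which fails for large $ w $. So for large $ w $ the block containing $ x_1 $ gives an equation
	\begin{equation*}
		d a^2 w^{8n} = G(u,v,w),
	\end{equation*}
	where $ G $ is the sum of some of the terms of $ q(W)f(U)f(V) $. There are finitely many such $ G $, and we pass to a subsequence on which $ G $ is fixed. Multiplying by $ f(w) $, we see that the fixed polynomial
	\begin{equation*}
		F(U,V,W) = G(U,V,W) f(W) - d W^{8n} f(U) f(V)
	\end{equation*}
	vanishes at every $ (u,v,w) $ of our sequence.

	\emph{Step 2: the relation holds along a curve.}
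	Give a term $ \lambda U^i V^j W^k $ of $ F $ the \emph{weight} $ i\alpha + j\beta + k $. If $ x $ is its value at $ (u,v,w) $, then $ \log \abs{x} / \log w $ tends to this weight by \eqref{eq:limits}. Hence, for two terms of different weights, the quotient of the heavier by the lighter tends to infinity in absolute value.

	Now write $ F(u,v,w) = 0 $ as the sum of the values of the terms of $ F $, and split this sum into blocks. Every summand $ x $ has $ x^* \ll 1 $, so by \eqref{eq:block} all quotients within a block are bounded independently of $ (u,v,w) $. As $ F $ has only finitely many terms, each block consists of terms of a single weight once we are far enough along the sequence. From now on we fix one such $ (u,v,w) $.

	For $ z \in \CC $, replacing $ (u,v,w) $ by $ (u e^{\alpha z}, v e^{\beta z}, w e^{z}) $ multiplies the value of a term of weight $ \mu $ by $ e^{\mu z} $. Each block therefore still sums to zero, and so
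	\begin{equation*}
		F(u e^{\alpha z}, v e^{\beta z}, w e^{z}) = 0 \qquad \text{for all } z \in \CC.
	\end{equation*}
	By the definition of $ F $, it follows that
	\begin{equation}
		\label{eq:zeros}
		f(w e^{z}) = 0 \quad \Longrightarrow \quad f(u e^{\alpha z}) \, f(v e^{\beta z}) = 0.
	\end{equation}

	\emph{Step 3: an extremal root.}
	Consider the set
	\begin{equation*}
		Z = \set{\zeta \in \CC : f(e^{\zeta}) = 0, \ \im \zeta > 0}.
	\end{equation*}
	It is non-empty because $ f $ has a non-zero root, and it has only finitely many points below any horizontal line. Among its points of least imaginary part, let $ \zeta $ be the one of least real part.

	Put $ z = \zeta - \log w $, so that $ f(w e^z) = 0 $. By \eqref{eq:zeros} we may assume that $ f(u e^{\alpha z}) = 0 $, since the argument for $ v $ and $ \beta $ is identical. As $ f(u) \neq 0 $, we must have $ \alpha > 0 $. The number $ \zeta' = \log u + \alpha z $ then satisfies $ f(e^{\zeta'}) = 0 $ and $ \im \zeta' = \alpha \im \zeta > 0 $, so it lies in $ Z $. Because $ \alpha \leq 1 $ and $ \im \zeta $ is minimal, we get $ \alpha = 1 $ and thus
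	\begin{equation*}
		\zeta' = \zeta - \log (w/u).
	\end{equation*}
	Since $ u < w $, this point of $ Z $ has the same imaginary part as $ \zeta $ and a smaller real part. This contradicts the choice of $ \zeta $ and completes the proof.
\end{proof}

\end{document}
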